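\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,mathrsfs}
\usepackage[all]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\per}{per}
\def\lotimes{\otimes^\mathrm{L}}
\def\rD{\mathrm{D}}
\def\rT{\mathrm{T}}
\def\A{\mathscr{A}}
\def\B{\mathscr{B}}
\def\C{\mathscr{C}}
\def\cO{\mathscr{O}}
\def\cP{\mathscr{P}}
\def\Si{\Sigma}
\def\Ga{\Gamma}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\op{\mathrm{op}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Calabi--Yau property for completions of root pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

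\begin{document}

\begin{abstract}
Hanihara extended Keller's Calabi-Yau completion to roots of the shifted inverse dualizing bimodule of a smooth dg category, and proved that the completion of a cyclically invariant root pair is smooth and Calabi-Yau. We give a short proof of this theorem in its original generality.
First, we obtain the inverse dualizing bimodule of the tensor category of the root from Yoneda's lemma and the naturality of the rotation on Hochschild homology, without Casimir elements.
Next, we pass to the completion by a general criterion for a full subcategory of a smooth dg category to be smooth and Calabi-Yau. Its hypotheses follow from a single computation with one-sided modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Calabi-Yau algebras \cite{Gi} are non-commutative counterparts of varieties with trivial canonical bundle, and they occur throughout representation theory and algebraic geometry. A basic source of them is Keller's Calabi-Yau completion \cite{Ke11,Ke18} (see also \cite{Ye}), which imitates the total space of the canonical bundle.

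A root of the canonical bundle can give another Calabi-Yau variety. For example, $\cO(-1)$ is a $(d+1)$-st root of the canonical bundle of $\PP^d$. Its total space is the blow-up of $\mathbb{A}^{d+1}$ at the origin, and it becomes Calabi-Yau once the zero section is contracted. Hanihara \cite{Ha} carried this construction over to dg categories and applied it to Segre products and cluster categories. It also appears in recent work on non-commutative crepant resolutions \cite{HN}.

Our purpose is to give a simpler proof of the theorem on which this theory rests, namely that the resulting dg category is Calabi-Yau.

\subsection{Completions of root pairs}
Let $\A$ be a smooth dg category over a field, with inverse dualizing bimodule $\A^\vee=\RHom_{\A^e}(\A,\A^e)$. Let $d\in\Z$ and $a\geq1$. An $a$-th root pair of $\A^\vee[d]$ consists of an invertible bimodule $U$ with $U^a\simeq\A^\vee[d]$ and a full subcategory $\cP\subset\A$ whose twists by $U^0,\ldots,U^{a-1}$ give a semi-orthogonal decomposition of $\per\A$. Its Calabi-Yau completion $\Pi$ is the full subcategory of the derived tensor category $\Si=\rT^{\mathrm L}_\A U$ on the objects of $\cP$.

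An isomorphism $\A^\vee[d]\to U^a$ corresponds to a class $c\in\HH_d(\A,U^a)$. The pair is cyclically invariant if $c$ can be chosen to be fixed by the rotation of the $a$ tensor factors. Precise definitions are in Section \ref{roots}. We prove the following, which is \cite[1.2, 3.3]{Ha}.

\begin{Thm}[=\ref{CY}]
The Calabi-Yau completion of a cyclically invariant $a$-th root pair of $\A^\vee[d]$ on a smooth dg category $\A$ is smooth and $(d+1)$-Calabi-Yau.
\end{Thm}

As in \cite{Ha}, we first determine $\Si^\vee$ from two-term bimodule resolutions and then pass to $\Pi$. We replace the argument in both steps. No result of \cite{Ha} is assumed, and we use only the standard facts on derived categories listed in Section \ref{prelim}. The correspondence theorems and the applications in \cite{Ha} are not treated here.

\subsection{Tensor categories}
The first step is the following result, also due to Hanihara \cite[3.5]{Ha}.

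\begin{Thm}[=\ref{tensor}]
If $U$ is a cyclically invariant $a$-th root of $\A^\vee[d]$, then $\Si$ is smooth and $\Si^\vee[d+1]$ is isomorphic to the ideal $\bigoplus_{m\geq a-1}U^m$.
\end{Thm}

One has to show that two morphisms of bimodules are dual to each other. In \cite[4.1--4.5]{Ha} this is done on the chain level, following \cite{Ke18}. One compares the Casimir elements of $\A$, of the bimodule $U$ and of the right module $U$, and then follows explicit cycles through a square of complexes.

We compare instead the functors which these bimodules corepresent. The comparison maps are cap products with $c$, and the square commutes because the rotation is a natural transformation. That cap product with a fundamental class realizes Van den Bergh's duality \cite{VdB} is well known, see \cite[4.2]{La}. For ordinary algebras and $a=1$, Su\'arez-Alvarez \cite{SA} also used this duality to show that the tensor algebra is Calabi-Yau.

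\subsection{Full subcategories}
For the second step, \cite{Ha} introduces $a$ twisted copies of $\Pi$ and identifies an off-diagonal corner of $\Si$ with the bimodule $\Pi$. It then proves smoothness, and a duality between a row and a column of $\Si$, in separate lemmas \cite[4.7, 4.8]{Ha}. We use instead the following criterion, which involves neither roots nor tensor categories. Here $e$ denotes restriction to the objects of $\Pi$.

\begin{Prop}[=\ref{sub}]
Let $\Pi$ be a full subcategory of a smooth dg category $\Ga$, and put $J=\Ga^\vee[n]$. If $e\Ga$ is perfect over $\Pi$, $eJ$ is perfect over $\Ga$, and $\RHom_\Ga(eJ,e\Ga)\simeq\Pi$ as bimodules, then $\Pi$ is smooth and $n$-Calabi-Yau.
\end{Prop}

This is a variant of Keller's observation that smoothness and inverse dualizing bimodules are compatible with localizations \cite[3.10]{Ke11}, and we give a direct proof. For a root pair, the hypotheses come from one computation with right modules (Lemma \ref{extend}). The geometric model for this step is Kuznetsov's construction of crepant categorical resolutions from rectangular Lefschetz decompositions \cite{Ku}.

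\section{Bimodules and root pairs}
All dg categories are small and defined over an arbitrary field $k$. Modules are right modules unless otherwise stated.

\subsection{Bimodule duals}\label{prelim}
Let $X$ be a $(\B,\C)$-bimodule, that is, a dg module over $\B^\op\otimes\C$. An object $B\in\B$ gives a right $\C$-module $BX=X(-,B)$, and an object $C\in\C$ gives a left $\B$-module $XC=X(C,-)$. We call $X$ {\it right perfect} if every $BX$ is perfect, and {\it left perfect} if every $XC$ is perfect. When a full subcategory of $\B$ (resp.\ of $\C$) has been fixed, $eX$ (resp.\ $Xe$) is the restriction of $X$ to it. For a dg algebra, one may read $e$ as an idempotent.

We put $\C^e=\C^\op\otimes\C$, and regard $(\C,\C)$-bimodules as left or right $\C^e$-modules by the Koszul sign rule. We write
\[ X^\vee=\RHom_{\C^e}(X,\C^e),\qquad \HH_n(\C,X)=H^{-n}(X\lotimes_{\C^e}\C). \]
The category $\C$ is {\it smooth} if $\C\in\per\C^e$. A smooth $\C$ is {\it $n$-Calabi-Yau} if $\C^\vee[n]\simeq\C$ in $\rD(\C^e)$.

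Besides the tensor-Hom adjunctions, we use the following standard facts.
\begin{enumerate}
\item[(F1)] The thick subcategory $\per\C$ generated by the representable modules consists exactly of those $X\in\rD(\C)$ for which $\Hom_{\rD(\C)}(X,-)$ commutes with coproducts. A full triangulated subcategory which contains $\per\C$ and is closed under coproducts is all of $\rD(\C)$. See \cite[Sections 4, 5]{Ke94}.
\item[(F2)] The functor $(-)^\vee$ is a duality on $\per\C^e$ with $X\simeq X^{\vee\vee}$. There are canonical isomorphisms
\begin{equation}\label{dual}
H^{-n}(Y\lotimes_{\C^e}X)\simeq H^{-n}(X\lotimes_{\C^e}Y)\simeq\Hom_{\rD(\C^e)}(X^\vee[n],Y),
\end{equation}
natural in $X\in\per\C^e$ and $Y\in\rD(\C^e)$. These statements follow from the case of representable $X$.
\end{enumerate}

\subsection{Root pairs and cyclic invariance}\label{roots}
Let $\A$ be a smooth dg category. Let $U$ be a bimodule which is {\it invertible}, that is, $U\lotimes_\A V\simeq\A\simeq V\lotimes_\A U$ in $\rD(\A^e)$ for some bimodule $V$. As in \cite[Section 3.1]{Ha}, we take $U$ cofibrant over $\A^e$.

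We denote $\otimes_\A$ by juxtaposition, for morphisms as well as for modules. Thus $U^n$ is the $n$-th tensor power, $U^0=\A$, and $Uf=1_U\otimes f$. The tensor category and its ideals are
\[ \Si=\bigoplus_{m\geq0}U^m,\qquad \Si_{\geq n}=\bigoplus_{m\geq n}U^m. \]
Since $k$ is a field, $U^n$ and $\Si$ are cofibrant as left and as right $\A$-modules. Hence tensoring with them over $\A$ need not be derived. Tensoring with $U$ is an autoequivalence of $\rD(\A^e)$ and of $\rD(\A)$, so by (F1) it preserves perfect objects. In particular $U^n\in\per\A^e$, and $AU^n\in\per\A$ for each $A\in\A$.

For a bimodule $N$, the groups $\HH_d(\A,UN)$ and $\HH_d(\A,NU)$ are computed by $U\otimes_{\A^e}N$ and $N\otimes_{\A^e}U$. Exchanging the factors gives the {\it rotation}
\[ t_N\colon\HH_d(\A,UN)\to\HH_d(\A,NU),\qquad u\otimes y\mapsto(-1)^{|u||y|}y\otimes u, \]
which is natural in $N\in\rD(\A^e)$. For $N=U^{a-1}$ we get the automorphism $t=t_{U^{a-1}}$ of $\HH_d(\A,U^a)$ which moves the first factor to the end. It generates the action of $\Z/a\Z$.

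\begin{Def}[{\cite[2.5, 2.8, 3.1, 3.2]{Ha}}]\label{pair}
Let $d\in\Z$ and $a\geq1$.
\begin{enumerate}
\item We call $c\in\HH_d(\A,U^a)$ a {\it fundamental class} if the morphism $\A^\vee[d]\to U^a$ corresponding to it under \eqref{dual} is invertible. If a fundamental class exists, $U$ is an {\it $a$-th root} of $\A^\vee[d]$. If there is one with $t(c)=c$, the root is {\it cyclically invariant}.
\item An {\it $a$-th root pair} $(U,\cP)$ is an $a$-th root $U$ together with a full subcategory $\cP\subset\A$ such that
\begin{enumerate}
\item[(R1)] the modules $PU^n$ with $P\in\cP$ and $0\leq n\leq a-1$ generate $\per\A$ as a thick subcategory;
\item[(R2)] $\RHom_\A(PU^n,Q\A)=0$ for all $P,Q\in\cP$ and $1\leq n\leq a-1$.
\end{enumerate}
The pair is {\it cyclically invariant} if $U$ is.
\item The {\it Calabi-Yau completion} of $(U,\cP)$ is the full subcategory $\Pi=e\Si e$ of $\Si$ on the objects of $\cP$.
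\end{enumerate}
\end{Def}
The range in (R2) is that of \cite[1.1]{Ha}; the inclusion of $n=0$ in \cite[2.5]{Ha} is a misprint.

We shall need the usual resolutions of the ideals $\Si_{\geq n}$. They also appear in \cite[2.3]{Ha}, and we include the proof.
\begin{Lem}\label{res}
For each $n\geq0$, the multiplication map fits into an exact sequence of $\Si$-bimodules
\[ \xymatrix{0\ar[r]&\Si U^{n+1}\Si\ar[r]^-{\delta_n}&\Si U^n\Si\ar[r]&\Si_{\geq n}\ar[r]&0}, \]
where $\delta_n(1\otimes u_0\cdots u_n\otimes1)=u_0\otimes u_1\cdots u_n\otimes1-1\otimes u_0\cdots u_{n-1}\otimes u_n$. All three terms lie in $\per\Si^e$. In particular $\Si$ is smooth.
\end{Lem}
\begin{proof}
In tensor degree $n+s$ with $s\geq0$, the sequence is the tensor product over $k$ of $U^{n+s}$ with
\[ 0\to k^{s}\to k^{s+1}\to k\to0. \]
On the standard bases the maps are $b_i\mapsto b_{i+1}-b_i$ and $b_i\mapsto1$, so it is exact. The first two terms are induced from the perfect $\A$-bimodules $U^{n+1}$ and $U^n$. Hence they are perfect, and so is the third.
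\end{proof}

\section{Statements of the results}
We keep the notation of Section \ref{roots}. The theorem to be proved is the following.

\begin{Thm}[{\cite[3.3]{Ha}}]\label{CY}
Suppose that $\A$ is a smooth dg category and that $(U,\cP)$ is a cyclically invariant $a$-th root pair of $\A^\vee[d]$. Then its Calabi-Yau completion $\Pi$ is smooth, and $\Pi^\vee[d+1]\simeq\Pi$ in $\rD(\Pi^e)$.
\end{Thm}

It will follow from two independent results. The first concerns the root alone.

\begin{Thm}[{\cite[3.5]{Ha}}]\label{tensor}
Suppose that $\A$ is a smooth dg category and that $U$ is a cyclically invariant $a$-th root of $\A^\vee[d]$. Then $\Si^\vee[d+1]\simeq\Si_{\geq a-1}$ in $\rD(\Si^e)$.
\end{Thm}

The second holds for arbitrary smooth dg categories.

\begin{Prop}\label{sub}
Let $\Ga$ be a smooth dg category, $\Pi=e\Ga e$ a full subcategory, $n\in\Z$, and $J=\Ga^\vee[n]$. Assume that the $(\Pi,\Ga)$-bimodules $K=e\Ga$ and $eJ$ satisfy the following.
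\begin{enumerate}
\item[(a)] $K$ is left perfect and $eJ$ is right perfect.
\item[(b)] $\RHom_\Ga(eJ,K)\simeq\Pi$ in $\rD(\Pi^e)$.
\end{enumerate}
Then $\Pi$ is smooth and $n$-Calabi-Yau.
\end{Prop}

The following example is not used in the proofs, but it shows what each step means.
\begin{Ex}
Let $\A$ be the Beilinson algebra of $\PP^d$ for $d\geq1$, let $U$ correspond to $\cO(1)$, and let $\cP$ correspond to $\cO$, so that $a=d+1$. Then $\Si$ is derived equivalent to the blow-up $X$ of $\mathbb{A}^{d+1}$ at the origin, and $\Pi=k[x_0,\ldots,x_d]$. The ideal $\Si_{\geq n}$ corresponds to $\cO_X(-nE)$, where $E$ is the exceptional divisor. Theorem \ref{tensor} is the formula $\omega_X\simeq\cO_X(dE)$, and condition (b) says that $\mathrm{R}\Gamma(X,\omega_X)\simeq\Pi$. Lemma \ref{extend} below says that $\mathrm{R}\Gamma(X,\cO_X)\to\mathrm{R}\Gamma(X,\cO_X(nE))$ is invertible for $0\leq n\leq d$.
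\end{Ex}

\section{Proofs}
\subsection{Cap products}
Let $c\in\HH_d(\A,U^a)$ be a fundamental class. For a morphism $g$ in $\rD(\A^e)$ we write $g_*=\HH_d(\A,g)$.

\begin{Lem}\label{cap}
The following maps, which are natural in $Z\in\rD(\A^e)$, are bijective.
\[
\begin{aligned}
\alpha_Z&\colon\Hom_{\rD(\A^e)}(\A,Z)\to\HH_d(\A,U^aZ),& f&\mapsto(U^af)_*(c),\\
\beta_Z&\colon\Hom_{\rD(\A^e)}(U,Z)\to\HH_d(\A,U^{a-1}Z),& g&\mapsto(U^{a-1}g)_*(c).
\end{aligned}
\]
\end{Lem}
\begin{proof}
Let $\varphi\colon\A^\vee[d]\to U^a$ be the isomorphism corresponding to $c$. Suppose first that $Z$ is perfect. By the naturality of \eqref{dual}, the class $\alpha_Z(f)\in H^{-d}(U^a\lotimes_{\A^e}Z)$ corresponds to $\varphi\circ f^\vee[d]\colon Z^\vee[d]\to U^a$. Since $(-)^\vee$ is a duality on $\per\A^e$, the map $\alpha_Z$ is bijective. The source and target of $\alpha$ are homological functors which commute with coproducts, as $\A$ is smooth. Hence $\alpha_Z$ is bijective for all $Z$ by (F1).

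Next, we have $\beta_{UZ}(Uf)=\alpha_Z(f)$. Since $U\otimes_\A-$ is an autoequivalence of $\rD(\A^e)$, it follows that $\beta$ is bijective on every object.
\end{proof}

\begin{proof}[Proof of \ref{tensor}]
Choose $c$ with $t(c)=c$. We show that the morphisms $\delta_0$ and $\delta_{a-1}^\vee[d]$ are isomorphic in $\rD(\Si^e)$.

Let $Z\in\rD(\Si^e)$. We regard $Z$ also as an $\A$-bimodule, and denote the actions of $U$ on it by $l\colon UZ\to Z$ and $r\colon ZU\to Z$. Adjunction and \eqref{dual} give natural identifications
\[
\begin{aligned}
\Hom_{\rD(\Si^e)}(\Si U^n\Si,Z)&=\Hom_{\rD(\A^e)}(U^n,Z),\\
\Hom_{\rD(\Si^e)}((\Si U^n\Si)^\vee[d],Z)&=H^{-d}(\Si U^n\Si\lotimes_{\Si^e}Z)=\HH_d(\A,U^nZ).
\end{aligned}
\]
Under the first one, precomposition with $\delta_0$ is the map
\[ p(f)=l\circ Uf-r\circ fU. \]
Under the second one, precomposition with $\delta_{a-1}^\vee[d]$ is the map $q$ induced by $\delta_{a-1}\otimes1_Z$. Taking $Z$ cofibrant, the latter sends $u_1\cdots u_a\otimes z$ to $\pm u_2\cdots u_a\otimes zu_1-u_1\cdots u_{a-1}\otimes u_az$, with the Koszul sign for moving $u_1$ to the end. In other words,
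\[ q=(U^{a-1}r)_*\circ t_{U^{a-1}Z}-(U^{a-1}l)_*. \]

We claim that the following square commutes.
\[ \xymatrix@C=15mm{
\Hom_{\rD(\A^e)}(\A,Z)\ar[r]^-p\ar[d]_-{\alpha_Z}&\Hom_{\rD(\A^e)}(U,Z)\ar[d]^-{-\beta_Z}\\
\HH_d(\A,U^aZ)\ar[r]^-q&\HH_d(\A,U^{a-1}Z) } \]
Let $f\colon\A\to Z$. The naturality of the rotation with respect to $U^{a-1}f\colon U^{a-1}\to U^{a-1}Z$ gives
\[ t_{U^{a-1}Z}\bigl((U^af)_*(c)\bigr)=(U^{a-1}fU)_*(t(c))=(U^{a-1}fU)_*(c). \]
This is the only use of cyclic invariance. Therefore
\[ q(\alpha_Z(f))=\bigl(U^{a-1}(r\circ fU)\bigr)_*(c)-\bigl(U^{a-1}(l\circ Uf)\bigr)_*(c)=-\beta_Z(p(f)), \]
as claimed.

The square is natural in $Z\in\rD(\Si^e)$, and its vertical maps are bijective by Lemma \ref{cap}. By Yoneda's lemma, $\delta_0$ and $\delta_{a-1}^\vee[d]$ are isomorphic. By Lemma \ref{res} their cones are $\Si$ and $(\Si_{\geq a-1})^\vee[d+1]$, so these two bimodules are isomorphic. As $\Si_{\geq a-1}$ is perfect, applying $(-)^\vee$ gives $\Si^\vee[d+1]\simeq\Si_{\geq a-1}$.
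\end{proof}

\subsection{Full subcategories}
The criterion \ref{sub} is again an application of Yoneda's lemma.

\begin{proof}[Proof of \ref{sub}]
Consider the $(\Ga,\Pi)$-bimodule $K^*=\RHom_{\Pi^\op}(K,\Pi)$. For $M\in\rD(\Ga)$, the evaluation morphism
\[ M\lotimes_\Ga K^*\to\RHom_{\Pi^\op}(\RHom_\Ga(M,K),\Pi) \]
is invertible if $M$ is representable, and hence if $M$ is perfect. For the bimodule $M=eJ=K\lotimes_\Ga J$, evaluation is a morphism of $\Pi$-bimodules, which is invertible since $eJ$ is right perfect. By (b) we obtain
\begin{equation}\label{KJK}
K\lotimes_\Ga J\lotimes_\Ga K^*\simeq\Pi\quad\text{in }\rD(\Pi^e).
\end{equation}
Now we have the following isomorphisms, natural in $Z\in\rD(\Pi^e)$.
\[
\begin{aligned}
\Hom_{\rD(\Pi^e)}(\Pi,Z)&\overset{(1)}{\simeq}\Hom_{\rD(\Pi^\op\otimes\Ga)}(K,Z\lotimes_\Pi K)\\
&\overset{(2)}{\simeq}\Hom_{\rD(\Ga^e)}(\Ga,K^*\lotimes_\Pi Z\lotimes_\Pi K)\\
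&\overset{(3)}{\simeq}H^{-n}\bigl(J\lotimes_{\Ga^e}(K^*\lotimes_\Pi Z\lotimes_\Pi K)\bigr)\\
&\overset{(4)}{\simeq}H^{-n}(\Pi\lotimes_{\Pi^e}Z).
\end{aligned}
\]
Here (1) holds because $-\lotimes_\Pi K$ is left adjoint to the restriction $(-)e$, and $Ke=\Pi$. For (2), the right adjoint of $K\lotimes_\Ga-$ is $\RHom_{\Pi^\op}(K,-)$, which is $K^*\lotimes_\Pi-$ since $K$ is left perfect. The isomorphism (3) is \eqref{dual} for the perfect bimodule $J$, as $J^\vee[n]\simeq\Ga$. For (4), we reassociate the tensor product as $(K\lotimes_\Ga J\lotimes_\Ga K^*)\lotimes_{\Pi^e}Z$ and use \eqref{KJK}.

The last functor commutes with coproducts, so $\Pi$ is smooth by (F1). Then \eqref{dual} identifies this functor with $\Hom_{\rD(\Pi^e)}(\Pi^\vee[n],-)$, and Yoneda's lemma gives $\Pi\simeq\Pi^\vee[n]$.
\end{proof}

\subsection{Proof of \ref{CY}}
Let $(U,\cP)$ be an $a$-th root pair. Put $K=e\Si$, and consider the contravariant triangle functor
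\[ R=\RHom_\Si(-,K)\colon\rD(\Si)\to\rD(\Pi^\op). \]
It sends the representable module $A\Si$ to $KA$. In particular, for $P\in\cP$ it sends $P\Si$ to the representable left module $\Pi P$.

\begin{Lem}\label{extend}
For $P\in\cP$ and $0\leq n\leq a-1$, the inclusion $P\Si_{\geq n}\subset P\Si$ induces an isomorphism $R(P\Si)\to R(P\Si_{\geq n})$.
\end{Lem}
\begin{proof}
We evaluate at an object $Q\in\cP$. We have $P\Si_{\geq n}=PU^n\otimes_\A\Si$ with $PU^n\in\per\A$. So by adjunction and (F1), the map becomes
\[ \bigoplus_{m\geq0}\RHom_\A(P\A,QU^m)\to\bigoplus_{m\geq0}\RHom_\A(PU^n,QU^m),\qquad f\mapsto fU^n. \]
As $-\otimes_\A U^n$ is an equivalence, it takes the $m$-th summand isomorphically onto the $(m+n)$-th summand. The remaining summands of the target have $0\leq m<n$. They are isomorphic to $\RHom_\A(PU^{n-m},Q\A)$, and so vanish by (R2).
\end{proof}

\begin{proof}[Proof of \ref{CY}]
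We apply Proposition \ref{sub} to $\Ga=\Si$ with $n=d+1$. The category $\Si$ is smooth by Lemma \ref{res}, and $J\simeq\Si_{\geq a-1}$ by Theorem \ref{tensor}.

(a) For $P\in\cP$, the module $PJ\simeq PU^{a-1}\otimes_\A\Si$ is perfect, so $eJ$ is right perfect. Next, the objects $M\in\rD(\A)$ for which $R(M\otimes_\A\Si)$ is perfect form a thick subcategory. By Lemma \ref{extend} it contains $PU^i$ for all $P\in\cP$ and $0\leq i\leq a-1$. By (R1) it therefore contains all representable modules. Thus $KA=R(A\Si)$ is perfect for every $A\in\A$, that is, $K$ is left perfect.

(b) The inclusion $e\Si_{\geq a-1}\subset K$ is a morphism of $(\Pi,\Si)$-bimodules. It therefore induces a morphism
\[ \Pi\simeq\RHom_\Si(K,K)\to\RHom_\Si(e\Si_{\geq a-1},K) \]
in $\rD(\Pi^e)$. This morphism is invertible by Lemma \ref{extend}.

Hence $\Pi$ is smooth and $(d+1)$-Calabi-Yau.
\end{proof}

\begin{Rem}
The same proof shows that $\Pi$ has Gorenstein parameter $a$, as in \cite[3.9]{Ha}. Place $U$ in Adams degree $1$, write $M(a)_i=M_{a+i}$, and work in the graded derived categories. For graded $Z$, the maps $\alpha_{Z_0}$ and $\beta_{Z_1}$ identify the morphisms of Adams degree $0$ from $\A$ and from $U$ to $Z$ with the Adams degree $a$ parts of $\HH_d(\A,U^aZ)$ and $\HH_d(\A,U^{a-1}Z)$. The proof of \ref{tensor} then gives $J\simeq\Si_{\geq a-1}(a)$. The right-hand side of \eqref{KJK} becomes $\Pi(a)$, and we obtain $\Pi^\vee[d+1]\simeq\Pi(a)$.
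\end{Rem}

\end{document}
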